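\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\dd{\mathrm{d}}
\newcommand\Tr{\mathrm{Tr}\,}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\cX{\mathcal{X}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}

\begin{document}

\title{\bf Flux vacua of M2-branes at deformed hypersurface singularities and their field theory duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the supersymmetric vacua of the ${\cal N}=2$ Chern-Simons-quiver theories for M2-branes at the $\mathcal{A}_{n-1}$ four-fold singularities, deformed by a generic adjoint superpotential, for all $n$, all ranks and all levels $(k,-k)$. The vacua fall into sectors labelled by $n$ integers, and each supersymmetric sector flows to a product of $n$ ABJ theories. We show that these integers are the $G$-flux quanta of M-theory on the deformed four-fold, and that the field theory reproduces the M2-brane tadpole condition exactly. For $n=2$ this identifies the IR theory dual to the warped Stenzel solution: it is a trivially gapped vacuum, which occurs at rank precisely $kM^2$. The tension of an M5-brane on the four-sphere equals the field theory BPS bound, including its numerical coefficient. We also find that the $G$-flux is dual to an expectation value, rather than to a mass parameter as previously assumed.
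\end{abstract}

\tableofcontents

\section{Introduction}

The theories of ABJM and ABJ \cite{ABJM,ABJ} describe M2-branes at $\C^4/\Z_k$. Martelli and Sparks \cite{MS} extended them to a family of $U(N+l)_k\times U(N)_{-k}$ quiver theories for M2-branes at $\Z_k$ quotients of the singularities $z_0^n+z_1^2+\cdots+z_4^2=0$, and proposed that the $n=2$ theory is dual to AdS$_4\times V_{5,2}/\Z_k$. At the conformal point this duality has since been tested by the large $N$ free energy \cite{free}.

The second proposal of \cite{MS} is much less well understood. It relates a mass deformation of the $n=2$ theory to the warped Stenzel solution of Cveti\v{c}, Gibbons, L\"u and Pope (CGLP) \cite{CGLP}, which has $2M$ units of $G$-flux through $S^4/\Z_k$ and M2-brane charge $N=kM^2$. The deformed geometry was recovered in \cite{MS} as an Abelian moduli space. However, the IR theory was left open, the integer $M$ had no field theory meaning, and an attempted duality cascade ended at a negative rank. Later work clarified the gravity side. Klebanov and Pufu \cite{KP} studied domain walls and metastable states. Hashimoto and Ouyang \cite{HO} quantized the charges, and observed that an ABJ theory should live at each pole of $S^4/\Z_k$. Both papers, and the more recent \cite{DHNS}, list the field theory interpretation as an open problem.

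In this paper we solve this problem, for the whole family. Let the adjoint superpotential be a polynomial $P$ of degree $n+1$, with distinct critical points $a_1,\ldots,a_n$. We show that the vacua fall into sectors labelled by integers
\begin{equation}
\lambda=(l_1,\ldots,l_n)~,\qquad \sum_\gamma l_\gamma=l~,
\end{equation}
where $l_\gamma$ is the difference between the multiplicities of $a_\gamma$ in the two adjoint fields. Write $r_\gamma\in\{0,\ldots,k-1\}$ for $l_\gamma$ mod $k$. The sector $\lambda$ contains supersymmetric vacua if and only if
\begin{equation}\label{main}
p\,\equiv\, N-N_\lambda\,\geq\,0~,\qquad N_\lambda\equiv\sum_{\gamma=1}^n\frac{l_\gamma(l_\gamma-k)+r_\gamma(k-r_\gamma)}{2k}~.
\end{equation}
The IR theory at the most symmetric points of its moduli space is
\begin{equation}\label{IR}
\bigotimes_{\gamma=1}^n\ \mathrm{ABJ}\big[U(p_\gamma+r_\gamma)_k\times U(p_\gamma)_{-k}\big]~,\qquad p_\gamma\geq0~,\quad\sum_\gamma p_\gamma=p~.
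\end{equation}
We then compute independently in M-theory. The $G$-flux on the deformed four-fold is labelled by the same $\lambda$, and conservation of M2-brane charge is precisely (\ref{main}), with $p$ the number of mobile M2-branes. The CGLP solution is the sector $\lambda=(kM,-kM)$ with $p=0$. Two further results follow. The M5-brane domain wall has exactly the BPS tension predicted by the field theory, and the roles of source and expectation value adopted in \cite{MS,KP,DHNS} must be interchanged.

Our analysis builds on several earlier ones. The vacua for $n=1$ were found in \cite{GRVV,KK,CKK}. Splitting a Chern-Simons theory by deforming an adjoint superpotential is familiar from \cite{Niarchos}, and the F-terms are those of the four-dimensional theories in \cite{CKV}. For $k=1$, the flux vacua of minimal M2-brane charge were counted by Gukov, Vafa and Witten \cite{GVW}. The classification of classical vacua and the topological computations below are proved in full. The quantum statements are at the usual physics level of rigour, and use three known results, stated where needed: the index of pure Chern-Simons theory, Giveon-Kutasov duality, and the M2-brane charge of $\C^4/\Z_k$. For $n>2$ there is no Sasaki-Einstein metric on the link \cite{GMSY}, and our comparison with M-theory is then only at the level of fluxes and charges.

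The paper is organized as follows. In section \ref{sec:ft} we find the vacua of the field theory. In section \ref{sec:M} we match them to M-theory backgrounds. Section \ref{sec:def} discusses domain walls and the UV dictionary, and section \ref{sec:conc} concludes. The two main technical arguments are given in the appendices.

\section{Field theories}\label{sec:ft}

\subsection{The deformed Chern-Simons-quiver theories}

The gauge group is $U(N+l)_k\times U(N)_{-k}$, with $k>0$, acting on $V_1=\C^{N+l}$ and $V_2=\C^N$. The chiral fields are adjoints $\Phi_1,\Phi_2$ and bifundamentals $A_i:V_1\to V_2$, $B_i:V_2\to V_1$, where $i=1,2$ is summed when repeated. The superpotential is
\begin{equation}\label{W}
W=\Tr P(\Phi_1)-\Tr P(\Phi_2)+\Tr\Phi_2A_iB_i-\Tr\Phi_1B_iA_i~.
\end{equation}
Our $\Phi_1$ differs by a sign from that of \cite{MS}. The undeformed theories have $P(z)=-sz^{n+1}$, and the mass deformation of \cite{MS} is
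\begin{equation}\label{Pmass}
P(z)=-sz^3+\tfrac12\mu z^2~.
\end{equation}
We allow any $P$ for which $F\equiv P'$ has $n$ simple roots $a_\gamma$. A single M2-brane then moves on $\cX/\Z_k$, where
\begin{equation}\label{X}
\cX=\{A_1B_1+A_2B_2=F(z)\}\subset\C^5~.
\end{equation}
Here $\Z_k\subset U(1)_b$, and $(A_1,A_2,B_1,B_2,z)$ have charges $(1,1,-1,-1,0)$. The fixed points are the $n$ points $x_\gamma=\{A=B=0,\,z=a_\gamma\}$.

It is useful to include a Fayet-Iliopoulos parameter $m\geq0$, equivalent to a real mass for $U(1)_b$. We regard $A_i$, $B_i$, $\Phi=\Phi_1\oplus\Phi_2$ and the vector multiplet scalar $\sigma=\sigma_1\oplus\sigma_2$ as operators on $V_1\oplus V_2$. With $\phi$ running over $A_i,B_i,\Phi$, the vacuum equations are
\begin{align}
&[\Phi,A_i]=[\Phi,B_i]=0~,\qquad B_iA_i=F(\Phi_1)~,\qquad A_iB_i=F(\Phi_2)~,\label{Fterms}\\
&[\sigma,\phi]=0~,\qquad \sum_\phi[\phi,\phi^\dagger]=\frac{k}{2\pi}\big(\sigma_1\oplus(m-\sigma_2)\big)~.\label{Dterms}
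\end{align}
They are unchanged by Yang-Mills terms.

\subsection{Classical vacua}\label{sec:class}

We show in appendix \ref{app:vac} that any solution is an orthogonal sum of irreducible blocks, on each of which $\Phi=z$ and $\sigma=v$ are scalars. If a block has dimensions $(d_1,d_2)$, the traces of (\ref{Fterms}) and (\ref{Dterms}) give
\begin{equation}\label{traces}
(d_1-d_2)F(z)=0~,\qquad (d_1-d_2)v+d_2m=0~.
\end{equation}
Thus the spectra of $\Phi_1$ and $\Phi_2$ can differ only at the roots of $F$. Defining
\begin{equation}
l_\gamma=\dim\ker(\Phi_1-a_\gamma)-\dim\ker(\Phi_2-a_\gamma)~,
\end{equation}
we have in every vacuum, for any polynomial $f$,
\begin{equation}\label{vevs}
\Tr f(\Phi_1)-\Tr f(\Phi_2)=\sum_\gamma l_\gamma f(a_\gamma)~,\qquad W=W_\lambda\equiv\sum_\gamma l_\gamma P(a_\gamma)~.
\end{equation}
The $l_\gamma$ are therefore measured by chiral operators. Since expectation values of chiral operators do not depend on $m$, the Yang-Mills couplings or the wavefunction normalizations, we may evaluate them at weak coupling, and (\ref{vevs}) is exact.

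For $m>0$ the blocks can be listed. Let $S_j$ be the $(j+1)$-dimensional space of level $j$ states of two oscillators, with annihilation operators $\mathbf{a}_i$, and set $S_{-1}=0$. For each $\gamma$ and each $j\geq0$ there are two blocks with $\Phi=a_\gamma$:
\begin{equation}\label{blocks}
\begin{array}{llll}
\mathcal{M}^+_{\gamma,j}: & (V_1,V_2)=(S_j,S_{j-1})~, & A_i=\sqrt{\tfrac{km}{2\pi}}\,\mathbf{a}_i~,\ B_i=0~, & \sigma=-jm~,\\[2mm]
\mathcal{M}^-_{\gamma,j}: & (V_1,V_2)=(S_{j-1},S_j)~, & B_i=\sqrt{\tfrac{km}{2\pi}}\,\mathbf{a}_i~,\ A_i=0~, & \sigma=(j+1)m~.
\end{array}
\end{equation}
These solve (\ref{Dterms}) because $\mathbf{a}_i^\dagger\mathbf{a}_i=j$ on $S_j$ and $\mathbf{a}_i\mathbf{a}_i^\dagger=j+1$ on $S_{j-1}$. They are the fuzzy spheres of \cite{GRVV,KK}, placed at a root of $F$. In appendix \ref{app:vac} we prove that there are \emph{no other blocks}, and that no sum of them has a massless chiral fluctuation.

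A classical vacuum is hence specified by the multiplicities $\nu^\pm_{\gamma,j}$ of the blocks, subject to
\begin{equation}\label{occ}
l_\gamma=\sum_j(\nu^+_{\gamma,j}-\nu^-_{\gamma,j})~,\qquad N=\sum_{\gamma,j}\big[j\,\nu^+_{\gamma,j}+(j+1)\,\nu^-_{\gamma,j}\big]~.
\end{equation}

\subsection{Quantum vacua}\label{sec:quant}

As in \cite{KK}, we count vacua at large $m$ and weak Yang-Mills and Yukawa couplings. The only light fields are then the vector multiplets of the unbroken group $\prod U(\nu^\pm_{\gamma,j})$. The factor $U(\nu^+_{\gamma,j})$ is embedded $j+1$ times in the first node and $j$ times in the second, so its level is $k(j+1)-kj=k$. Similarly $U(\nu^-_{\gamma,j})$ has level $-k$.

These levels are not shifted. A massive multiplet of weight $w$ contributes to the effective levels in proportion to $\mathrm{sign}(w(\sigma))\,w\otimes w$, and to the Fayet-Iliopoulos terms in proportion to $|w(\sigma)|\,w$. The weights of the theory come in pairs $\pm w$, so both contributions cancel. Modes with $w(\sigma)=0$ are massive through the superpotential or the Higgs mechanism, which give fermion masses in pairs of opposite sign. The low-energy theory is thus the pure ${\cal N}=2$ theory
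\begin{equation}
\bigotimes_{\gamma,j}\ U(\nu^+_{\gamma,j})_k\times U(\nu^-_{\gamma,j})_{-k}~.
\end{equation}

Our first input is that ${\cal N}=2$ $U(\nu)_{\pm k}$ theory has $\binom{k}{\nu}$ supersymmetric ground states on a torus for $\nu\leq k$, and breaks supersymmetry for $\nu>k$ \cite{index}. Let $I(N;\lambda)$ be the number of ground states in the sector $\lambda$. From (\ref{occ}),
\begin{equation}\label{Z}
\sum_{N,\lambda}I(N;\lambda)\,q^N\prod_\gamma y_\gamma^{l_\gamma}=\prod_{\gamma=1}^n\Theta(y_\gamma)~,\qquad \Theta(y)=\prod_{j\geq0}(1+yq^j)^k(1+y^{-1}q^{j+1})^k~.
\end{equation}
Write $\Theta(y)=\sum_{u\in\Z}\theta_u(q)\,y^u$. The identity $\Theta(qy)=y^{-k}\Theta(y)$ gives $\theta_{u+k}=q^u\theta_u$. For $u\equiv r$ mod $k$, with $0\leq r<k$, define
\begin{equation}\label{eta}
\eta(u)=\frac{u(u-k)+r(k-r)}{2k}~,\qquad\mbox{so that}\quad \eta(r)=0~,\quad\eta(u+k)=\eta(u)+u~.
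\end{equation}
The recursion shows that $\eta(u)$ is a non-negative integer, and that $\theta_u=q^{\eta(u)}\theta_r$. Since $N_\lambda=\sum_\gamma\eta(l_\gamma)$, we obtain
\begin{equation}\label{count}
\sum_NI(N;\lambda)\,q^N=q^{N_\lambda}\prod_{\gamma=1}^n\theta_{r_\gamma}(q)~.
\end{equation}
Setting $q=0$ in $\Theta$ gives $\theta_r(0)=\binom kr$. By the Jacobi triple product, $\theta_r$ is $\prod_{j\geq1}(1-q^j)^{-k}$ times a series with non-negative coefficients, so all its coefficients are positive. Hence $I(N;\lambda)>0$ exactly when $N\geq N_\lambda$, which is (\ref{main}).

At $N=N_\lambda$ the multiplicities are unique: for each $\gamma$ one uses $|l_\gamma|$ blocks of type $\mathrm{sign}(l_\gamma)$, filling $j=0,1,\ldots$ in turn with $k$ blocks each. A full level gives $U(k)_{\pm k}$, which has a single ground state. Using level-rank duality $U(k-r)_{-k}\cong U(r)_k$ when $l_\gamma<0$, what remains is the topological theory $\bigotimes_\gamma U(r_\gamma)_k$.

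Notice also that setting all $y_\gamma$ equal in (\ref{Z}) simply replaces $k$ by $nk$. The total number of vacua therefore equals that of the ABJ theory at level $nk$.

\subsection{The field theory in the IR}\label{sec:IR}

We now set $m=0$, which is the case considered in \cite{MS}. Expand around a point with $A=B=0$, at which $a_\gamma$ has multiplicity $N_\gamma+l_\gamma$ in $\Phi_1$ and $N_\gamma$ in $\Phi_2$. The gauge group is broken to $\prod_\gamma U(N_\gamma+l_\gamma)\times U(N_\gamma)$. The off-diagonal adjoints are eaten, the off-diagonal bifundamentals have superpotential masses $a_\gamma-a_{\gamma'}$, and the diagonal adjoints have masses $\pm F'(a_\gamma)$. As before the levels are not shifted. Integrating out the adjoints gives, for each $\gamma$ and up to irrelevant terms,
\begin{equation}\label{Wlocal}
W_\gamma=h_\gamma\,\Tr(A_1B_1A_2B_2-A_1B_2A_2B_1)~,\qquad h_\gamma=\frac{1}{F'(a_\gamma)}~.
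\end{equation}
We thus find $n$ decoupled ABJ theories. Their rank differences $l_\gamma$ may be arbitrarily large, even when $l=0$.

Our second input is Giveon-Kutasov duality \cite{GK}. Applied to one node of an ABJ theory it gives
\begin{equation}\label{GK}
U(N'+u)_k\times U(N')_{-k}\ \longleftrightarrow\ U(N')_k\times U(N'-u+k)_{-k}~,
\end{equation}
with supersymmetry broken if a rank becomes negative \cite{AHHO,cascade}. This sends $(N',u)\to(N'-u+k,u-k)$, which by (\ref{eta}) preserves $N'-\eta(u)$. We apply (\ref{GK}), or its inverse, to the $\gamma$th factor until $u=r_\gamma$. The two ranks at an intermediate step are $p_\gamma+\eta(u+k)$ and $p_\gamma+\eta(u)$, where
\begin{equation}
p_\gamma=N_\gamma-\eta(l_\gamma)~.
\end{equation}
If $p_\gamma\geq0$ these are never negative, and the cascade ends at $U(p_\gamma+r_\gamma)_k\times U(p_\gamma)_{-k}$. If $p_\gamma<0$ supersymmetry is broken. This establishes (\ref{IR}).

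Eigenvalues away from the roots of $F$ occur in blocks with $d_1=d_2$, by (\ref{traces}). They are mobile M2-branes, which lower $\sum_\gamma N_\gamma$ without changing $\lambda$. Hence at most $p$ of them can be removed before supersymmetry breaks, and the moduli space in the sector $\lambda$ is that of $p$ M2-branes on $\cX/\Z_k$.

The $n=1$ case of (\ref{count}) says that $\theta_r$ counts the vacua of $U(p+r)_k\times U(p)_{-k}$ at $m>0$. Thus (\ref{IR}) reproduces (\ref{count}), which was derived without using (\ref{GK}).

\section{M-theory duals}\label{sec:M}

\subsection{The $G$-flux}

Consider M-theory on $\R^{1,2}\times\cX/\Z_k$. We denote the boundary of $\cX$ by $Y_n$, and measure $G$ in units of $(2\pi l_p)^3$. Topological classes of the $C$-field differ by elements of $H^4$ of the smooth locus. As origin we choose the flat field for which every $x_\gamma$ has the discrete torsion of the equal rank ABJM theory. This is possible because $\Z_k$ acts in the same way at each $x_\gamma$, and it absorbs the half-integer shift of \cite{AHHO}.

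In appendix \ref{app:coh} we show that
\begin{equation}\label{H4}
H^4\big((\cX\setminus\{x_\gamma\})/\Z_k,\Z\big)\cong\Z^n\big/\,k\Z\,(1,\ldots,1)~.
\end{equation}
The class represented by $(l_1,\ldots,l_n)$ has discrete torsion $r_\gamma\in\Z_k$ at $x_\gamma$, and restricts to $\sum_\gamma l_\gamma\in H^4(Y_n/\Z_k,\Z)\cong\Z_{nk}$ at infinity. There is a four-sphere $S^4_{\gamma\gamma'}\subset\cX$ with poles at $x_\gamma$ and $x_{\gamma'}$, and
\begin{equation}\label{GG}
\int_{S^4_{\gamma\gamma'}}G=l_\gamma-l_{\gamma'}~,\qquad \frac12\int_{\cX/\Z_k}G\wedge G=\frac1{2k}\sum_\gamma\Big(l_\gamma-\frac1n\sum_{\gamma'}l_{\gamma'}\Big)^2~.
\end{equation}
In \cite{MS} the torsion at infinity is identified with the rank difference $l$ mod $nk$. A class with this boundary value has exactly one representative with $\sum_\gamma l_\gamma=l$. The allowed fluxes are therefore in 1-1 correspondence with the sectors $\lambda$ of the field theory.

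\subsection{The M2-brane charge}

Our third input is that $\C^4/\Z_k$ with torsion $r$ carries M2-brane charge $-\frac1{24}(k-\frac1k)+\frac{r(k-r)}{2k}$ \cite{BH,AHHO}. With $p$ mobile M2-branes, the charge at infinity is then
\begin{equation}
Q=p+\sum_\gamma\frac{r_\gamma(k-r_\gamma)}{2k}+\frac12\int_{\cX/\Z_k}G\wedge G+Q_0~.
\end{equation}
Here $Q_0$ collects the curvature contributions, which are independent of $\lambda$ and $p$. Using (\ref{GG}) and the definition of $N_\lambda$, this becomes
\begin{equation}\label{Q}
Q=p+N_\lambda+\frac{l(nk-l)}{2nk}+Q_0~.
\end{equation}

All vacua of one theory must have the same $Q$. Equation (\ref{Q}) says that they do \emph{precisely when $p=N-N_\lambda$}, in agreement with (\ref{main}). A single sector for each $l$ fixes the relation between $Q$ and $N$, and every other sector is then a test. The condition that there be no anti-M2-branes is the field theory condition for unbroken supersymmetry. Placing $p_\gamma$ of the branes at $x_\gamma$ gives (\ref{IR}).

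The identification in (\ref{H4}) also has a field theory meaning. Under $\lambda\to\lambda-k(1,\ldots,1)$ at fixed $p$, equation (\ref{eta}) gives $(N,l)\to(N-l+nk,\,l-nk)$. This is the duality obtained from brane creation in \cite{MS}. By (\ref{count}) it preserves the number of vacua in every sector.

\subsection{The warped Stenzel solution}

For $n=2$ we have $\cX\cong T^*S^4$ with the Stenzel metric. Each $\lambda$ is realized by a multiple of the CGLP harmonic four-form together with a flat $C$-field. The solution described in \cite{MS} has no mobile branes, no torsion, and flux $2kM$ through the covering $S^4$. By (\ref{GG}) this means $\lambda=(kM,-kM)$ and $p=0$, so that
\begin{equation}
N=\eta(kM)+\eta(-kM)=\tfrac12kM(M-1)+\tfrac12kM(M+1)=kM^2~.
\end{equation}
The ranks receive no subleading correction. In this vacuum the adjoints break $U(kM^2)_k\times U(kM^2)_{-k}$ to
\begin{equation}\label{split}
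\big[U(N_+)_k\times U(N_-)_{-k}\big]\times\big[U(N_-)_k\times U(N_+)_{-k}\big]~,\qquad N_\pm=\tfrac12kM(M\pm1)~.
\end{equation}
Each bracket cascades in $M$ steps to the empty theory. The vacuum is therefore \emph{gapped, with no topological order}. At $m>0$ it is the explicit configuration (\ref{blocks}) with $\nu^+_{1,j}=\nu^-_{2,j}=k$ for $0\leq j<M$.

This also explains the negative rank found in \cite{MS}. The two brackets in (\ref{split}) cascade in \emph{opposite} directions. The duality of the full theory shifts $l_1$ and $l_2$ in the same direction, and cannot bring both to zero.

The same theory has other vacua. For $\lambda=(u,-u)$ we have $N_\lambda=[u^2+r(k-r)]/k$, which increases with $|u|$. At $N=kM^2$ there are thus two isolated vacua $u=\pm kM$, and a branch with mobile M2-branes for each $|u|<kM$.

For $l_1\equiv l_2$ mod $k$, the $n=2$ case of (\ref{Q}) is the supergravity formula of \cite{HO}, whose flux quantum number is $(l_1-l_2)/k$. That paper requires this number to be an integer. Both (\ref{H4}) and the field theory allow it to be fractional, the fraction being compensated by unequal torsion at the two poles. The same happens in the geometries of \cite{CKK}.

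\section{The deformation in the field theory}\label{sec:def}

In this section we take $n=2$ and $m=0$.

\subsection{Domain walls}

An M5-brane on the special Lagrangian $S^4/\Z_k$ is a BPS domain wall \cite{GVW,KP,Hashimoto}. It shifts the flux by the dual class, which by appendix \ref{app:coh} is $(l_1,l_2)\to(l_1+1,l_2-1)$. With potential $|\partial W|^2$, the BPS tension of a wall is $2|\Delta W|$. Equation (\ref{vevs}) thus predicts
\begin{equation}\label{Tft}
T=2\,|P(a_1)-P(a_2)|=\frac{|\mu|^3}{27|s|^2}~,
\end{equation}
where the last form holds for (\ref{Pmass}).

On the gravity side the metric is $H^{-2/3}\dd s^2_{\R^{1,2}}+H^{1/3}g$, with $g$ Calabi-Yau. The warp factor cancels from the wall tension, which is
\begin{equation}\label{TM5}
T_{\mathrm{M5}}=\frac{\tau_5}{k}\Big|\int_{S^4}\Omega_g\Big|~,\qquad\tau_5=\frac{\tau_2^2}{2\pi}~.
\end{equation}
Here $\tau_2,\tau_5$ are the M2-brane and M5-brane tensions, and $\Omega_g$ is the holomorphic four-form normalized as a calibration for $g$. It is a constant multiple of
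\begin{equation}\label{Omega}
\Omega=\frac{\dd A_1\wedge\dd A_2\wedge\dd B_1\wedge\dd B_2}{F'(z)}~.
\end{equation}

The constant can be fixed without solving the strongly coupled theory. Place a stack of M2-branes at $x_\gamma$, where they flow to ABJM theory with superpotential (\ref{Wlocal}). At this point $\Omega=h_\gamma\,\dd A_1\,\dd A_2\,\dd B_1\,\dd B_2$, and this combination is invariant under rescalings of the fields, so it is insensitive to wavefunction renormalization. In terms of fields $\hat A,\hat B$ for which the moduli space metric is $|\dd\hat A|^2+|\dd\hat B|^2$, ${\cal N}=6$ supersymmetry fixes the quartic coupling to be $4\pi/k$ \cite{ABJM}. On the other hand, the moduli space metric of an M2-brane is $\frac12\tau_2\,g$, independently of $H$. Thus $\hat A,\hat B$ are $\sqrt{\tau_2/2}$ times unitary coordinates for $g$ at $x_\gamma$, and up to a phase
\begin{equation}\label{norm}
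\Omega=\frac{4\pi}{k}\Big(\frac{\tau_2}{2}\Big)^2\Omega_g=\frac{\pi\tau_2^2}{k}\,\Omega_g~.
\end{equation}
In appendix \ref{app:coh} we compute $|\int_{S^4}\Omega|=4\pi^2|P(a_1)-P(a_2)|$. Substituting into (\ref{TM5}),
\begin{equation}
T_{\mathrm{M5}}=\frac1{2\pi^2}\Big|\int_{S^4}\Omega\Big|=2\,|P(a_1)-P(a_2)|~.
\end{equation}
This is (\ref{Tft}). No parameter has been adjusted, and the agreement depends on both the ABJM coupling and the M-theory relation between $\tau_2$ and $\tau_5$.

\subsection{The field theory in the UV}

At large cone radius $\rho$ the CGLP solution deviates from AdS$_4\times V_{5,2}/\Z_k$ by two modes. Writing the quadric as $\sum z_i^2=\epsilon^2$, and restoring the flux, these scale as \cite{KP}
\begin{equation}\label{modes}
\delta g\ \propto\ \epsilon^2\rho^{-8/3}~,\qquad \delta C\ \propto\ (l_1-l_2)\,\epsilon\,\rho^{-4/3}~,
\end{equation}
where the AdS radial coordinate is $\rho^2$. As noted in \cite{KP}, each mode admits two quantizations. The three-form mode is either a source for an operator of dimension $7/3$ or an expectation value of dimension $2/3$. The metric mode is either an expectation value of dimension $4/3$ or a source for dimension $5/3$. The first option was chosen for $\delta C$ in \cite{MS}, and for both modes in \cite{KP,DHNS}.

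The quiver theory realizes the second option. Shifting both $\Phi_I$ by $\mu/6s$ leaves the last two terms of (\ref{W}) unchanged. Up to a constant, the deformation (\ref{Pmass}) becomes
\begin{equation}
\delta W=t\,\cO~,\qquad \cO=\Tr\Phi_1-\Tr\Phi_2~,\qquad t=\frac{\mu^2}{12s}~.
\end{equation}
The term linear in $\mu$ is redundant, since $\Tr\Phi_1^2-\Tr\Phi_2^2$ vanishes by the undeformed F-terms. The operator $\cO$ is chiral of dimension $2/3$, so $t$ sources its F-component, of dimension $5/3$. The roots of $F$ are now $\pm a$, with $a^2=t/3s$, and (\ref{X}) gives $\epsilon^2\propto t$. Finally, (\ref{vevs}) gives
\begin{equation}
\langle\cO\rangle=(l_1-l_2)\,a\ \propto\ (l_1-l_2)\,\epsilon~.
\end{equation}
Thus $t$ and $\langle\cO\rangle$ have exactly the dimensions, and the dependence on $\epsilon$ and the flux, of the two modes (\ref{modes}).

The $G$-flux is therefore an order parameter. This is what allows it to jump across a wall of finite tension while the couplings stay fixed. The other quantization would describe a different fixed point, in which a singlet $S$ of dimension $4/3$ is added with superpotential $S\cO$.

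\section{Conclusions}\label{sec:conc}

We have classified the supersymmetric vacua of the deformed theories of \cite{MS}, and matched them to M-theory flux backgrounds for all $N$, $l$, $k$ and $n$. The flux quanta are the rank differences of the ABJ theories that live at the critical points of the adjoint superpotential. The CGLP solution is the vacuum in which two such theories cascade away completely.

Some questions remain. We have matched the tension of the M5-brane to the BPS bound, but have not constructed the wall as a field theory soliton. We have also not derived the $SO(5)$ symmetry expected for $n=2$, $k=1$. Finally, sectors with $N<N_\lambda$ may have classical vacua, which then break supersymmetry dynamically. For $N$ slightly below $kM^2$ these carry the charges of anti-M2-branes in the CGLP background. It is natural to conjecture that they are the metastable states of \cite{KP}, and it would be interesting to compare their energies and lifetimes.

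\appendix

\section{Solutions of the vacuum equations}\label{app:vac}

The tools used here are standard in the theory of quiver representations \cite{King,CB}, but we give all the steps.

\paragraph{Decomposition into blocks.}
Given a solution of (\ref{Fterms}), (\ref{Dterms}), let $\cE$ be the algebra of operators $E=E_1\oplus E_2$ commuting with $\sigma$ and with every $\phi$. Expanding the norms gives
\begin{equation}
\sum_\phi\Big(\|[E,\phi]\|^2-\|[E^\dagger,\phi]\|^2\Big)=\Tr\Big([E^\dagger,E]\sum_\phi[\phi,\phi^\dagger]\Big)~.
\end{equation}
For $E\in\cE$ the right hand side vanishes, because $E$ commutes with the right hand side of (\ref{Dterms}). Hence $E^\dagger\in\cE$. If $\cE\neq\C$ it then contains a non-trivial orthogonal projector, which splits the solution. By iteration, any solution is an orthogonal sum of blocks with $\cE=\C$. Since $\sigma,\Phi\in\cE$, both are scalars on a block.

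Suppose two blocks have the same $z$ and $v$, and that a non-zero map $E$ between them intertwines $(A_i,B_i)$. Applying the above to their sum shows that $E^\dagger E$ and $EE^\dagger$ are non-zero scalars. The blocks are then gauge equivalent.

\paragraph{Classification for $m>0$.}
By (\ref{traces}) a block has $d_1\neq d_2$, so $z=a_\gamma$ for some $\gamma$, and $B_iA_i=A_iB_i=0$. For two blocks $\mathcal M,\mathcal M'$ consider the complex $C^0\to C^1\to C^2$, where
\begin{equation}
C^0=C^2=\bigoplus_I\Hom(V_I,V_I')~,\qquad C^1=\Hom(V_1,V_2')^{\oplus2}\oplus\Hom(V_2,V_1')^{\oplus2}~,
\end{equation}
and the maps are
\begin{align}
\delta_0E&=(E_2A_i-A_i'E_1,\ E_1B_i-B_i'E_2)~,\nonumber\\
\delta_1(\alpha,\beta)&=(\beta_iA_i+B_i'\alpha_i,\ \alpha_iB_i+A_i'\beta_i)~.
\end{align}
The F-terms imply $\delta_1\delta_0=0$. The kernel of $\delta_0$ is the space of intertwiners $\mathcal M\to\mathcal M'$, whose dimension we call $e(\mathcal M,\mathcal M')$. Pair $\xi\in C^2$ with maps $E'_I:V_I'\to V_I$ by $\Tr E_1'\xi_1-\Tr E_2'\xi_2$. Then $E'$ annihilates the image of $\delta_1$ exactly when it is an intertwiner. The Euler characteristic of the complex therefore gives
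\begin{equation}\label{euler}
e(\mathcal M,\mathcal M')+e(\mathcal M',\mathcal M)-\dim H^1=2(d_1-d_2)(d_1'-d_2')~.
\end{equation}

For $\mathcal M'=\mathcal M$ we have $e=1$. Since $d_1\neq d_2$, it follows that $|d_1-d_2|=1$ and $H^1=0$. By (\ref{traces}), $v$ and $(d_1,d_2)$ now determine each other, with the values listed in (\ref{blocks}). In particular the solutions (\ref{blocks}) are single blocks. If $\mathcal M,\mathcal M'$ have the same dimensions and the same $z$, the right hand side of (\ref{euler}) is $2$. There is then a non-zero intertwiner in at least one direction, so the blocks are equivalent. The list (\ref{blocks}) is thus complete.

\paragraph{Fluctuations.}
Modes connecting blocks with $v\neq v'$ have real mass $\pm(v-v')$. If $v=v'$ the two blocks have the same $A_i,B_i$, and differ at most in $z$. Massless chiral fields are solutions of the linearized F-terms modulo complexified gauge transformations. For fluctuations $(\alpha,\beta)\in C^1$ of $(A,B)$, and $\varphi\in C^0$ of $\Phi$, the equations are
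\begin{equation}
(z'-z)(\alpha,\beta)+\delta_0\varphi=0~,\qquad\delta_1(\alpha,\beta)=\kappa\,\varphi~.
\end{equation}
Here $\kappa=0$ if $z\neq z'$, and $\kappa=F'(z)$ if $z=z'$. A gauge transformation shifts $(\alpha,\beta)$ by $\delta_0E$ and $\varphi$ by $(z-z')E$.

If $z\neq z'$ we may gauge $\varphi$ to zero, and then $\alpha=\beta=0$. If $z=z'$, the first equation makes $\varphi$ a scalar. The difference of the two traces of the second equation is $F'(z)(d_1-d_2)\varphi=0$, so $\varphi=0$ because the root is simple. Finally $(\alpha,\beta)\in\ker\delta_1$ is pure gauge, since $H^1=0$. There are thus no massless chiral fields.

\section{Cohomology and periods}\label{app:coh}

We use two facts from appendix A of \cite{MS}. The only non-zero cohomology groups of $\cX$ are $H^0=\Z$ and $H^4=\Z^{n-1}$. The group $H_3(Y_n/\Z_k,\Z)\cong\Z_{nk}$ is generated by the lens space $\Sigma^3=\{z=0,\,B=0\}$.

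\paragraph{The flux lattice.}
Let $H^*_b$ denote integral $U(1)_b$-equivariant cohomology, with $H^*_b(\mathrm{pt})=\Z[c]$. The cohomology of $\cX$ is even, so the Serre spectral sequence degenerates. Thus $H^2_b(\cX)=\Z c$, $H^3_b(\cX)=0$, and $H^4_b(\cX)$ is free of rank $n$.

Let $D_\gamma\in H^4_b(\cX)$ be dual to the invariant plane $\{z=a_\gamma,\,B=0\}$. This plane contains $x_\gamma$, with normal weights $(-1,-1)$, and no other fixed point. Hence $D_\gamma|_{x_{\gamma'}}=\delta_{\gamma\gamma'}c^2$. Restriction to the fixed points, $H^4_b(\cX)\to\Z^nc^2$, is therefore surjective, and so is an isomorphism. The $D_\gamma$ form a basis, and $c^2=\sum_\gamma D_\gamma$.

The $\Z_k$-equivariant cohomology follows from the Gysin sequence with Euler class $kc$:
\begin{equation}
H^2_b(\cX)\stackrel{kc}{\longrightarrow}H^4_b(\cX)\longrightarrow H^4_{\Z_k}(\cX)\longrightarrow H^3_b(\cX)=0~.
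\end{equation}
Removing the points $x_\gamma$, which have codimension eight, does not affect $H^4$, and $\Z_k$ acts freely on the complement. This proves (\ref{H4}), with $G=\sum_\gamma l_\gamma D_\gamma$.

On the link $S^7/\Z_k$ of $x_\gamma$, $G$ restricts to $l_\gamma c^2$, giving torsion $l_\gamma$ mod $k$. Scaling all the $a_\gamma$ to zero deforms the boundary of each plane to $\Sigma^3$. The torsion at infinity is thus $\sum_\gamma l_\gamma$ mod $nk$.

\paragraph{Four-spheres.}
Choose a path from $a_\gamma$ to $a_{\gamma'}$ avoiding the other roots. Over each point of it take the three-sphere
\begin{equation}
B_i=\mathrm{e}^{\mathrm{i}\arg F(z)}\bar A_i~,\qquad|A_1|^2+|A_2|^2=|F(z)|~.
\end{equation}
These sweep out the invariant sphere $S^4_{\gamma\gamma'}$. We orient it so that its tangent Euler class is $c^2$ at $x_\gamma$, and hence $-c^2$ at $x_{\gamma'}$. Localization gives $\int G=l_\gamma-l_{\gamma'}$.

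The Euler class of $T\cX$ is $c^4$ at both poles, so the dual class of the sphere is $D_\gamma-D_{\gamma'}$. The intersection form on these compactly supported classes is therefore the Euclidean one in the basis $D_\gamma$. Since $c^2$ vanishes in ordinary cohomology, $G$ has the same real class as $\sum_\gamma(l_\gamma-l/n)D_\gamma$, where $l=\sum_\gamma l_\gamma$. This is a combination of the spheres, with square $\sum_\gamma(l_\gamma-l/n)^2$. Dividing by $k$ for the quotient gives (\ref{GG}).

\paragraph{The period of $\Omega$.}
Write $\dd A_1\wedge\dd A_2\wedge\dd B_1\wedge\dd B_2=\dd(A_iB_i)\wedge\omega$. On $\cX$, (\ref{Omega}) is then $\Omega=\dd z\wedge\omega$. For real $F>0$, the integral of $\dd A_1\,\dd A_2\,\dd B_1\,\dd B_2$ over the ball $\{B=\bar A,\ |A|^2\leq F\}$ is $\pm4\cdot\frac12\pi^2F^2$. Differentiating in $F$, the period of $\omega$ over the three-sphere is $\pm4\pi^2F$, and this extends to complex $F$ by holomorphy. Hence
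\begin{equation}
\int_{S^4_{\gamma\gamma'}}\Omega=\pm4\pi^2\int_{a_{\gamma'}}^{a_\gamma}F(z)\,\dd z=\pm4\pi^2\big(P(a_\gamma)-P(a_{\gamma'})\big)~.
\end{equation}

\end{document}
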